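\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[left=1.3in,right=1.3in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\D}{div}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Leb}{\mathcal{L}^1}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Slin}{S_{\mathrm{lin}}}
\newcommand{\Sdir}{S_{\mathrm{dir}}}
\newcommand{\Scor}{S_{\mathrm{cor}}}

\numberwithin{equation}{section}

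\begin{document}

\title[A short proof of nonuniqueness for 2D NSE]{A short proof of $L^2$-critical nonuniqueness for the 2D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cheskidov and Luo proved that every divergence-free $L^p$ vector field on $\TT^2$, $1\le p<2$, is the initial datum of a $C_tL^p$ weak solution of the Navier-Stokes equations whose kinetic energy follows a prescribed profile outside a set of times of small measure. We give a short, self-contained proof. The perturbation is the sum of one jet, which travels along a dense line of the torus, and one solution of the linear heat equation. Equidistribution of the line takes the place of spatial oscillation, and the heat corrector is estimated by Parseval's identity. The proof needs no antidivergence operator, singular integral estimate, or improved H\"older inequality.
\end{abstract}

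\maketitle

\section{Introduction}

\subsection{Statement of the problem}
We study the Cauchy problem
\begin{equation}\label{eq:NSE}
\p_t u-\Delta u+\D(u\otimes u)+\nabla P=0,\qquad \D u=0,\qquad u(0)=u_0,
\end{equation}
on $Q=\TT^2\times(0,T)$, where $\TT^2=\RR^2/\ZZ^2$ and $0<T<\infty$. As in \cite{CL23}, all velocity fields have zero spatial mean. A \emph{weak solution} is a divergence-free field $u\in L^2(Q)$ such that
\begin{equation}\label{eq:weak}
\int_{\TT^2}u_0\cdot\varphi(0)\,dx+\int_Q \big(u\cdot(\p_t\varphi+\Delta\varphi)+u\otimes u:\nabla\varphi\big)\,dx\,dt=0
\end{equation}
for every smooth divergence-free $\varphi$ that vanishes for $t\ge T$.

A weak solution in the scale-invariant class $C_tL^2$ is determined by its initial datum \cite{FLT00}. Cheskidov and Luo showed that the exponent $2$ cannot be lowered. The purpose of this paper is to give a short proof of their theorem.

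\begin{theorem}\label{thm:main}
Let $1\le p<2$, let $u_0\in L^p(\TT^2)$ be divergence-free with zero mean, and let $e:[0,T]\to(0,\infty)$ be an integrable Borel function. For every $\ep>0$ there are a weak solution $u$ of \eqref{eq:NSE} with $u(0)=u_0$ and
\[
u\in C([0,T];L^p(\TT^2))\cap C((0,T];L^q(\TT^2))\qquad\text{for all }1\le q<2,
\]
and a Borel set $\mathcal G\subset[0,T]$ with $\Leb([0,T]\setminus\mathcal G)<\ep$, such that
\[
\|u(t)\|_{L^2(\TT^2)}^2=e(t)\qquad\text{for all }t\in\mathcal G.
\]
\end{theorem}

For smooth $e$ this is \cite[Theorem 1.2]{CL23}; our argument makes no use of smoothness of $e$. With $\ep<T/2$, different constants $e$ give different solutions, so every datum has uncountably many. We do not revisit the complementary results of \cite[Section 1.4]{CL23}, such as those on Sobolev regularity and vanishing viscosity.

\subsection{Convex integration technique}
De Lellis and Sz\'ekelyhidi \cite{DS09} brought convex integration, which goes back to Nash \cite{Nash54}, to the Euler equations. Buckmaster and Vicol \cite{BV19} reached the 3D Navier-Stokes equations by concentrating the perturbations in space, and travelling jets were introduced for the same problem in \cite{BCV22}. In two dimensions, concentration in space is not enough to overcome viscosity. Cheskidov and Luo supplied the missing ingredient, concentration in time, in \cite{CL22}, and combined it with jets in \cite{CL23}. A variant for hyperdissipative equations is given in \cite{LT24}.

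The proof in \cite{CL23} uses periodic arrays of accelerating jets, with five parameters subject to nine inequalities. It has three correctors, for incompressibility, temporal oscillation and acceleration. The estimates rely on two antidivergence operators, Calder\'on-Zygmund theory and an improved H\"older inequality.

Two later ideas are important for us. Bru\`e, Colombo and Kumar \cite{BCK24}, working on the 2D Euler equations, replaced the periodic array by a single vortex on a long closed orbit, and recovered the stress as a time average. Nguyen and Wang \cite{NW26} adapted this to the 3D Navier-Stokes equations. Cheskidov, Zeng and Zhang \cite{CZZ25}, following Miao and Ye \cite{MY24}, replaced several temporal correctors in a 3D scheme by one solution of a heat equation.

\subsection{Comments on the proof}
The central task is to solve the Navier-Stokes equations approximately with a given force $\D(a^2\xi\otimes\xi)$, by a field that is small in $C_tL^q$ for $q<2$. Here $a$ is a function and $\xi$ is a unit vector. We use $w+z$, where
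\[
w=b(t)\,W(x-\omega t\xi),\qquad (\p_t-\Delta)z=\mathcal P\D\big((a^2-|w|^2)\,\xi\otimes\xi\big),\qquad z(0)=0,
\]
and $\mathcal P$ is the Leray projection. Three observations keep the argument short.
\begin{enumerate}
\item The profile $W$ is a single thin jet, and the amplitude $b(t)$ samples $a$ at the position of the jet. Since $b$ depends on time only, $w$ is divergence-free, and $(\p_t-\Delta)w$ is the divergence of an explicit symmetric tensor.
\item The corrector $z$ removes the whole oscillation error by definition, so we only have to show that it is small. We take $\xi$ irrational. Then $|w|^2$ converges weakly to $a^2$ by equidistribution, and each fixed Fourier mode of $z$ tends to zero. One integration by parts in time controls the remaining modes. No rate of convergence is needed.
\item The constraint on the energy is expressed as a condition that is open under convergence in measure. Thus no exceptional sets of times have to be followed through the iteration.
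\end{enumerate}
There are two parameters, and they are sent to infinity one after the other.

The thin jet comes from \cite{BCV22}, concentration in time from \cite{CL22}, the single moving block from \cite{BCK24}, and the heat corrector from \cite{MY24,CZZ25}. From \cite{CL23} we keep the plan of starting from a dissipative flow and alternating energy correction with error reduction. Treating one direction at a time, and using potentials to obtain explicit stresses, are in the tradition of \cite{Nash54,DS09}. Our contribution is the mode-by-mode estimate of the corrector along a dense orbit, which lets these ideas replace the quantitative machinery, together with the treatment of the energy. No result of these papers is used in the proof.

\subsection*{Organization}
Section~\ref{sec:outline} deduces Theorem~\ref{thm:main} from Proposition~\ref{prop:main}. The perturbations for that proposition are defined in Section~\ref{sec:perturbation} and estimated in Section~\ref{sec:estimates}.

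\section{Outline of the proof}\label{sec:outline}

\subsection{Notations}
We write $\|\cdot\|_q$ for the norm of $L^q(\TT^2)$, $L^r_tL^q$ for $L^r(0,T;L^q(\TT^2))$, and
\[
E_u(t)=\|u(t)\|_2^2,\qquad f\odot g=f\otimes g+g\otimes f,\qquad \p_\xi=\xi\cdot\nabla,\qquad \widehat f(k)=\int_{\TT^2}f\,e^{-2\pi ik\cdot x}\,dx.
\]
The operator $\mathcal P$ is the orthogonal projection of $L^2(\TT^2;\RR^2)$ onto divergence-free fields. It is a Fourier multiplier, and $F-\mathcal PF$ is a gradient. Constants implicit in $\lesssim$ depend only on $T$ and on two profiles $\psi$, $G$ that are fixed once and for all.

A unit vector $\xi\in\RR^2$ is \emph{nonresonant} if $k\cdot\xi\notin\ZZ$ for all $k\in\ZZ^2\setminus\{0\}$. A line meets the unit circle at most twice, so all but countably many unit vectors are nonresonant.

\subsection{The Navier-Stokes-Reynolds system}
Let $u\in L^2(Q)$ be divergence-free with zero spatial mean, and let $R\in L^1(Q)$ take values in symmetric matrices. We call $(u,R)$ a \emph{Reynolds flow} with datum $u_0$ if \eqref{eq:weak} holds with $u\otimes u-R$ in place of $u\otimes u$. This is the weak form of
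\begin{equation}\label{eq:NSR}
\p_t u-\Delta u+\D(u\otimes u)+\nabla P=\D R,\qquad u(0)=u_0.
\end{equation}
Adding $f\Id$ to $R$, with $f\in L^1(Q)$, does not affect the weak form.

\begin{lemma}\label{lem:start}
Let $u_0$ be as in Theorem~\ref{thm:main} and $\nu>0$. Then $u(t)=e^{\nu\sqrt t\,\Delta}u_0$ is the velocity of a Reynolds flow with datum $u_0$. It belongs to $C([0,T];L^p)$, is smooth for $t>0$, and tends to $0$ in $L^2(Q)$ as $\nu\to\infty$.
\end{lemma}

\begin{proof}
Continuity and smoothness are standard properties of the heat semigroup. For $t>0$, equation \eqref{eq:NSR} holds with $P=0$ and
\[
R=\Big(\frac{\nu}{2\sqrt t}-1\Big)(\nabla u+\nabla u^{T})+u\otimes u.
\]
Since $u_0$ has zero mean, the heat kernel bounds give $\|e^{s\Delta}u_0\|_2+\|\nabla e^{s\Delta}u_0\|_1\lesssim s^{-1/2}\|u_0\|_1$ for all $s>0$. Hence $E_u(t)\lesssim\nu^{-1}t^{-1/2}\|u_0\|_1^2$ and $\|R(t)\|_1=O(t^{-3/4})$, and both are integrable in time. To obtain the weak form, integrate by parts on $[\tau,T]$ and let $\tau\to0$.
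\end{proof}

\begin{definition}
A \emph{concentrating sequence} is a sequence of Reynolds flows $(v_j,S_j)$ with datum $0$, smooth on $\TT^2\times[0,T]$ and with $v_j(0)=0$, such that $v_j$ is bounded in $L^2(Q)$ and $v_j\to0$ in $L^\infty_tL^q$ for every $1\le q<2$.
\end{definition}

\begin{lemma}\label{lem:add}
Let $(u,R)$ be a Reynolds flow and $(v_j,S_j)$ a concentrating sequence. Then
\[
(u+v_j,\ R+S_j+u\odot v_j)
\]
is a Reynolds flow with the same datum as $(u,R)$, and $|u||v_j|\to0$ in $L^1(Q)$.
\end{lemma}

\begin{proof}
For the first claim, add the two weak formulations. For the second, let $j\to\infty$ and then $M\to\infty$ in
\[
\int_Q|u||v_j|\le M\|v_j\|_{L^1(Q)}+\|u\,\mathbf 1_{\{|u|>M\}}\|_{L^2(Q)}\|v_j\|_{L^2(Q)}.\qedhere
\]
\end{proof}

\subsection{The main iteration proposition}
By Lemma~\ref{lem:add}, perturbations can be constructed without reference to the flow that they perturb. We need one kind that adds energy and one that adds a given stress.

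\begin{proposition}\label{prop:main}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:energy} For every $b\in L^2(0,T)$ there is a concentrating sequence with
\[
E_{v_j}\to b^2\ \text{ in }L^1(0,T),\qquad \limsup_{j\to\infty}\|S_j\|_{L^1(Q)}\lesssim\|b\|_{L^1}+\|b\|_{L^2}^2.
\]
\item\label{it:stress} For every $a\in L^2(Q)$ and every nonresonant $\xi$ there is a concentrating sequence with
\[
S_j\to a^2\xi\otimes\xi\ \text{ in }L^1(Q),\qquad \|v_j\|_{L^2(Q)}\to\|a\|_{L^2(Q)},\qquad \|v_j\|_{L^1_tL^2}\to0.
\]
\end{enumerate}
\end{proposition}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\delta>0$, let $\UU_\delta$ be the set of nonnegative $F\in L^1(0,T)$ such that
\[
\Leb(\{F\ge e\})<\frac\ep2\qquad\text{and}\qquad\int_0^T(e-F)_+\,dt<\delta.
\]
This set is open, among nonnegative functions, for convergence in measure. Indeed, it suffices to consider $0\le F_j\to F$ almost everywhere. Then $\limsup\Leb(\{F_j\ge e\})\le\Leb(\{F\ge e\})$ by Fatou's lemma, and the integrals converge because the integrands are dominated by $e$.

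We construct Reynolds flows $(u_n,R_n)$, $n\ge1$, with datum $u_0$, such that
\begin{equation}\label{eq:ind1}
\|R_n\|_{L^1(Q)}<\delta_n,\qquad E_{u_n}\in\UU_{\delta_n},\qquad\text{where }\delta_n=2^{1-n}\delta_1.
\end{equation}
The increments $u_{n+1}-u_n$ will be smooth on $\TT^2\times[0,T]$, vanish at $t=0$, and satisfy
\begin{equation}\label{eq:ind2}
\|u_{n+1}-u_n\|_{L^2(Q)}\le C\delta_n^{1/4},\qquad \|u_{n+1}-u_n\|_{L^\infty_tL^{q_n}}\le2^{-n},\qquad q_n=2-\frac1n.
\end{equation}
Throughout this proof, $C$ denotes constants independent of $n$.

\medskip\noindent\textbf{Step 1: Initialization.}
Since $e>0$, we have $0\in\UU_\delta$ for $\delta=1+\int_0^Te$. By openness, the flow $(u_1,R_1)$ of Lemma~\ref{lem:start} satisfies $E_{u_1}\in\UU_\delta$ when $\nu$ is large. Fix such a $\nu$ and put $\delta_1=\delta+\|R_1\|_{L^1(Q)}$.

\medskip\noindent\textbf{Step 2: Energy correction.}
Given $(u_n,R_n)$, define $b\ge0$ by $b^2=\frac12(e-E_{u_n})_+$, and put $F=E_{u_n}+b^2$. Then
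\[
\{F\ge e\}=\{E_{u_n}\ge e\},\qquad \int_0^T(e-F)_+\,dt=\int_0^Tb^2\,dt<\delta_{n+1},
\]
so $F\in\UU_{\delta_{n+1}}$. Take $(v_j,S_j)$ from Proposition~\ref{prop:main}\ref{it:energy}. By Lemma~\ref{lem:add},
\[
E_{u_n+v_j}=E_{u_n}+E_{v_j}+2\int_{\TT^2}u_n\cdot v_j\,dx\longrightarrow F\quad\text{in }L^1(0,T).
\]
Note also that $\|b\|_{L^1}\le(T\delta_n)^{1/2}$. For large $j$, the flow $(\bar u,\bar R)=(u_n+v_j,R_n+S_j+u_n\odot v_j)$ therefore satisfies
\[
E_{\bar u}\in\UU_{\delta_{n+1}},\qquad\|\bar R\|_{L^1(Q)}\le C\delta_n^{1/2},\qquad \|v_j\|_{L^2(Q)}\le\delta_n^{1/2},\qquad\|v_j\|_{L^\infty_tL^{q_n}}\le2^{-n-2}.
\]

\medskip\noindent\textbf{Step 3: Error reduction.}
Fix nonresonant unit vectors $\xi_1,\xi_2,\xi_3$ at mutual angles $2\pi/3$. The matrices $\xi_l\otimes\xi_l$ form a basis of the symmetric matrices, and their sum is $\frac32\Id$. Write $\bar R=\sum_l c_l\,\xi_l\otimes\xi_l$, and put $\rho=\max_l|c_l|$ and $a_l=\sqrt{\rho-c_l}$. Since $\rho\lesssim|\bar R|$,
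\begin{equation}\label{eq:decomp}
\bar R+\sum_{l=1}^3a_l^2\,\xi_l\otimes\xi_l=\frac32\rho\Id,\qquad\|a_l\|_{L^2(Q)}\le C\delta_n^{1/4}.
\end{equation}
Starting from $(\bar u,\bar R)$, for $l=1,2,3$ in turn, use Lemma~\ref{lem:add} to add to the current flow a term of the sequence that Proposition~\ref{prop:main}\ref{it:stress} gives for $(a_l,\xi_l)$. If $v$ is the current velocity, then $E_{v+v_j}\to E_v$ in measure, because $v_j\to0$ in $L^1_tL^2$. Taking $j$ large each time, we can thus arrange that
\begin{itemize}
\item the energy stays in $\UU_{\delta_{n+1}}$;
\item the stress changes by $a_l^2\xi_l\otimes\xi_l$ plus a term of $L^1(Q)$ norm less than $\delta_{n+1}/3$;
\item $\|v_j\|_{L^2(Q)}\le C\delta_n^{1/4}$ and $\|v_j\|_{L^\infty_tL^{q_n}}\le2^{-n-2}$.
\end{itemize}
Subtract $\frac32\rho\Id$ from the final stress and call the resulting flow $(u_{n+1},R_{n+1})$. By \eqref{eq:decomp} it satisfies \eqref{eq:ind1}. Summing the bounds for the four perturbations gives \eqref{eq:ind2}.

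\medskip\noindent\textbf{Step 4: Passing to the limit.}
By \eqref{eq:ind2}, $u_n$ converges in $L^2(Q)$ to a field $u$, and $u_n-u_1\to u-u_1$ in $C([0,T];L^q)$ for every $q<2$. With Lemma~\ref{lem:start}, this gives $u(0)=u_0$ and the stated continuity. Since $u_n\otimes u_n-R_n\to u\otimes u$ in $L^1(Q)$, the field $u$ is a weak solution.

Finally, $E_{u_n}\to E_u$ in $L^1(0,T)$. By \eqref{eq:ind1} we get $\int_0^T(e-E_u)_+\,dt=0$, so $E_u\ge e$ almost everywhere. Fatou's lemma, along a subsequence converging almost everywhere, gives $\Leb(\{E_u>e\})\le\ep/2$. Hence $\mathcal G=\{t:E_u(t)=e(t)\}$ satisfies $\Leb([0,T]\setminus\mathcal G)<\ep$. It is a Borel set, since $u\in C([0,T];L^1)$ makes $E_u:[0,T]\to[0,\infty]$ lower semicontinuous.
\end{proof}

\section{Proof of main proposition: velocity perturbation}\label{sec:perturbation}

It suffices to prove Proposition~\ref{prop:main} for $b\in C_c^\infty(0,T)$ and $a\in C_c^\infty(Q)$. The general case follows by approximation in $L^2$ and a diagonal argument, in which the $j$th term is chosen with $\|v_j\|_{L^\infty_tL^{2-1/j}}\le1/j$.

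\subsection{The building block}
Let $\xi$ be a unit vector and $\eta$ its rotation by $\pi/2$. The jet has length about $1/\mu$ in the direction $\xi$, and it is $\la$ times thinner in the direction $\eta$.

\begin{lemma}\label{lem:block}
For all $\la,\mu\ge1$ there is a smooth divergence-free field $V$ on $\TT^2$ such that $W=\p_\eta V$ is supported within distance $1/\mu$ of the origin, and
\begin{gather}
\|W\|_2=1,\qquad\|W\cdot\eta\|_2\lesssim\la^{-1},\qquad\|W\|_q\lesssim(\la\mu^2)^{\frac12-\frac1q}\quad(1\le q\le\infty),\label{eq:W}\\
\|V\|_1\lesssim\mu^{-2},\qquad\la^2\mu\,\|\p_\xi V\|_1+\|\Delta V\|_1\lesssim\la^{1/2}.\label{eq:V}
\end{gather}
\end{lemma}

\begin{proof}
Fix a nonzero $\psi\in C_c^\infty(\RR^2)$ supported in $\{|y|<1/4\}$. The function
\[
\Psi(x)=c\,\la^{-3/2}\mu^{-1}\,\psi(\mu\,x\cdot\xi,\ \la\mu\,x\cdot\eta),\qquad c>0,
\]
is supported in $\{|x|<1/(4\mu)\}$, so we may regard it as a function on $\TT^2$. Put
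\[
V=\nabla^\perp\Psi=-(\p_\eta\Psi)\,\xi+(\p_\xi\Psi)\,\eta.
\]
A change of variables gives
\begin{equation}\label{eq:scaling}
\|\p_\xi^r\p_\eta^s\Psi\|_q=c\,\la^{-r}(\la\mu)^{r+s-2}(\la\mu^2)^{\frac12-\frac1q}\,\|\p_1^r\p_2^s\psi\|_{L^q(\RR^2)}.
\end{equation}
In particular $\|W\|_2^2=c^2\big(\|\p_2^2\psi\|_{L^2}^2+\la^{-2}\|\p_1\p_2\psi\|_{L^2}^2\big)$. We choose $c$ so that $\|W\|_2=1$, and then $c\lesssim1$. Now \eqref{eq:scaling} gives \eqref{eq:W}, as well as
\[
\|V\|_1\lesssim\la^{-3/2}\mu^{-2},\qquad\|\p_\xi V\|_1\lesssim\la^{-3/2}\mu^{-1},\qquad\|\Delta V\|_1\lesssim\la^{1/2}.\qedhere
\]
\end{proof}

\subsection{The travelling jet}
For $b\in C_c^\infty(0,T)$, define
\begin{equation}\label{eq:w}
w(x,t)=b(t)\,W(x-\omega t\xi),\qquad\omega=\la^2\mu.
\end{equation}
This field is divergence-free, has zero mean, and satisfies $E_w=b^2$. The field
\[
U=(\p_t-\Delta)\big[b(t)V(x-\omega t\xi)\big]=\big(b'V-b\,\omega\,\p_\xi V-b\,\Delta V\big)(x-\omega t\xi)
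\]
is also divergence-free, so $\D(U\odot\eta)=\p_\eta U=(\p_t-\Delta)w$. Thus, by \eqref{eq:V}, the symmetric tensor $\Slin=U\odot\eta$ satisfies
\begin{equation}\label{eq:lin}
(\p_t-\Delta)w=\D\Slin,\qquad\|\Slin\|_{L^1(Q)}\lesssim\la^{1/2}\|b\|_{L^1}+\mu^{-2}\|b'\|_{L^1}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:main}\ref{it:energy}]
Take any $\xi$, let $\la=1$ and $\mu=j$, and put $(v_j,S_j)=(w,\Slin+w\otimes w)$. This sequence is concentrating by \eqref{eq:W}, and $E_{v_j}=b^2$. The bound on $S_j$ follows from \eqref{eq:lin}.
\end{proof}

\subsection{The velocity perturbation}
We turn to part \ref{it:stress}. From now on, $a\in C_c^\infty(Q)$ and the nonresonant vector $\xi$ are fixed.

Fix $G\in C_c^\infty(\RR)$, supported in $(0,1)$, with $\int G^2=1$. Let $g$ be the $1$-periodic function that equals $\la^{2/3}G(\la^{4/3}\theta)$ for $\theta\in[0,1]$. Then
\begin{equation}\label{eq:g}
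\int_0^1g^2\,d\theta=1,\qquad\int_0^1|g|\,d\theta\lesssim\la^{-2/3},\qquad\|g\|_{L^\infty}\lesssim\la^{2/3}.
\end{equation}
Let $w$ be the jet \eqref{eq:w} with amplitude
\begin{equation}\label{eq:b}
b(t)=a(\omega t\xi,t)\,g(\omega t).
\end{equation}
Let $m$ be the smooth solution of the scalar heat equation
\begin{equation}\label{eq:m}
(\p_t-\Delta)m=\p_\xi\big(a^2-|w|^2\big),\qquad m(0)=0.
\end{equation}
It has zero spatial mean. The corrector and the full perturbation are
\[
z=\mathcal P(m\xi),\qquad v=w+z.
\]
Both are smooth on $\TT^2\times[0,T]$, divergence-free, of zero mean, and equal to zero at $t=0$.

\subsection{The new Reynolds stress}
By \eqref{eq:m}, the field $(\p_t-\Delta)z$ differs from $\D\big((a^2-|w|^2)\xi\otimes\xi\big)$ by a gradient. Together with \eqref{eq:lin}, this shows that $(v,S)$ is a Reynolds flow with datum $0$, where
\begin{equation}\label{eq:S}
S=a^2\xi\otimes\xi+\Slin+\underbrace{w\otimes w-|w|^2\xi\otimes\xi}_{\Sdir}+\underbrace{w\odot z+z\otimes z}_{\Scor}.
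\end{equation}

\section{Estimates for the velocity and the stress error}\label{sec:estimates}

We first let $\mu\to\infty$ with $\la$ fixed, so that $g$ is fixed and $\omega\to\infty$. Afterwards we let $\la\to\infty$. Constants $C_a$ depend on neither parameter, and constants $C_{a,\la}$ do not depend on $\mu$.

\subsection{Averaging along the orbit}
We use the following form of Weyl's equidistribution theorem \cite{Weyl16}.

\begin{lemma}\label{lem:weyl}
Let $H(x,\theta,s)$ be smooth on $\TT^2\times\TT\times[0,T]$. As $\omega\to\infty$,
\[
\int_0^tH(\omega s\xi,\omega s,s)\,ds\longrightarrow\int_0^t\int_{\TT^2\times\TT}H(x,\theta,s)\,dx\,d\theta\,ds\qquad\text{uniformly in }t\in[0,T].
\]
\end{lemma}

\begin{proof}
Expand $H=\sum_{k,l}H_{k,l}(s)e^{2\pi i(k\cdot x+l\theta)}$, where $\sum_{k,l}\|H_{k,l}\|_{L^\infty}<\infty$. The term $(k,l)=(0,0)$ gives the limit. For every other term $k\cdot\xi+l\ne0$, so an integration by parts shows that its contribution is $O(1/\omega)$, uniformly in $t$. Dominated convergence for the series finishes the proof.
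\end{proof}

\subsection{Estimates on the velocity perturbation}
Since $\omega\ge1$, \eqref{eq:g} and \eqref{eq:b} give
\begin{equation}\label{eq:bbounds}
\|b\|_{L^1}\le C_a\la^{-2/3},\qquad\|b\|_{L^\infty}\le C_a\la^{2/3},\qquad\|b'\|_{L^\infty}\le C_{a,\la}\,\omega.
\end{equation}
Recall that $\|w(t)\|_2=|b(t)|$. From \eqref{eq:bbounds}, \eqref{eq:W}, and Lemma~\ref{lem:weyl} with $H=a^2(x,s)g^2(\theta)$, we get, for every $q<2$,
\begin{equation}\label{eq:wbounds}
\|w\|_{L^1_tL^2}\le C_a\la^{-2/3},\qquad\lim_{\mu\to\infty}\|w\|_{L^\infty_tL^q}=0,\qquad\lim_{\mu\to\infty}\|w\|_{L^2(Q)}=\|a\|_{L^2(Q)}.
\end{equation}
The main estimate says that the corrector is small even in the critical norm.

\begin{lemma}\label{lem:z}
We have $\limsup_{\mu\to\infty}\|z\|_{L^\infty_tL^2}\le C_a\la^{-1/6}$.
\end{lemma}

\begin{proof}
Since $\|z(t)\|_2\le\|m(t)\|_2$, it is enough to estimate $m$. The function $\phi=|W|^2$ is a probability density supported within distance $1/\mu$ of the origin. Hence $|\widehat\phi(k)|\le1$, and $\widehat\phi(k)\to1$ as $\mu\to\infty$ for each fixed $k$. Moreover, $\|\phi\|_2=\|W\|_4^2\lesssim\la^{1/2}\mu$ by \eqref{eq:W}.

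We have $\widehat m(0,t)=0$. For $k\ne0$, put $\gamma=4\pi^2|k|^2$ and $\chi(s)=e^{-2\pi i\omega s\,k\cdot\xi}$. Duhamel's formula for \eqref{eq:m} reads
\begin{equation}\label{eq:duhamel}
\widehat m(k,t)=2\pi i\,(k\cdot\xi)\int_0^te^{-\gamma(t-s)}\Big(\widehat{a^2}(k,s)-\widehat\phi(k)\,b^2(s)\chi(s)\Big)\,ds.
\end{equation}

\smallskip\noindent\emph{A fixed mode.}
Apply Lemma~\ref{lem:weyl} to $H=e^{\gamma s}a^2(x,s)g^2(\theta)e^{-2\pi ik\cdot x}$. Its value along the orbit is $e^{\gamma s}b^2(s)\chi(s)$, and its mean over $\TT^2\times\TT$ is $e^{\gamma s}\widehat{a^2}(k,s)$. Since $\widehat\phi(k)\to1$, \eqref{eq:duhamel} yields
\begin{equation}\label{eq:low}
\lim_{\mu\to\infty}\ \sup_{0\le t\le T}|\widehat m(k,t)|=0\qquad\text{for each }k.
\end{equation}

\smallskip\noindent\emph{A bound for all modes.}
We have $-2\pi i(k\cdot\xi)\chi=\chi'/\omega$ and $b(0)=0$. Integrating by parts in the second term of \eqref{eq:duhamel}, we find
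\[
\widehat m(k,t)=\int_0^te^{-\gamma(t-s)}\widehat{\p_\xi(a^2)}(k,s)\,ds+\frac{\widehat\phi(k)}{\omega}\Big(b^2(t)\chi(t)-\int_0^te^{-\gamma(t-s)}\big(\gamma b^2+2bb'\big)\chi\,ds\Big).
\]
Now $\int_0^te^{-\gamma(t-s)}ds\le1/\gamma$, and $|bb'|\le C_{a,\la}\omega$ by \eqref{eq:bbounds}. Therefore
\begin{equation}\label{eq:high}
|\widehat m(k,t)|\le\frac{2\|b\|_{L^\infty}^2}{\omega}\,|\widehat\phi(k)|+\frac{C_{a,\la}}{|k|^2}.
\end{equation}

\smallskip
Use \eqref{eq:low} for $|k|\le N$ and \eqref{eq:high} for $|k|>N$. By Parseval's identity,
\[
\limsup_{\mu\to\infty}\|m\|_{L^\infty_tL^2}\le\limsup_{\mu\to\infty}\frac{2\|b\|_{L^\infty}^2\|\phi\|_2}{\omega}+\frac{C_{a,\la}}{N}\le C_a\frac{\la^{4/3}\cdot\la^{1/2}}{\la^2}+\frac{C_{a,\la}}{N}.
\]
Letting $N\to\infty$ proves the lemma.
\end{proof}

\subsection{Estimates on the new Reynolds stress}

\begin{lemma}\label{lem:S}
We have $\limsup_{\mu\to\infty}\|S-a^2\xi\otimes\xi\|_{L^1(Q)}\le C_a\la^{-1/6}$.
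\end{lemma}

\begin{proof}
We bound the three errors in \eqref{eq:S}. By \eqref{eq:lin} and \eqref{eq:bbounds},
\[
\|\Slin\|_{L^1(Q)}\le C_a\la^{1/2}\la^{-2/3}+C_{a,\la}\,\mu^{-1}.
\]
Writing $w$ in the basis $\xi,\eta$ shows that $|\Sdir|\lesssim|w|\,|w\cdot\eta|$. Hence, by \eqref{eq:W},
\[
\|\Sdir\|_{L^1(Q)}\lesssim\la^{-1}\|w\|_{L^2(Q)}^2.
\]
Finally, by the Cauchy-Schwarz inequality,
\[
\|\Scor\|_{L^1(Q)}\lesssim\|w\|_{L^1_tL^2}\|z\|_{L^\infty_tL^2}+\|z\|_{L^\infty_tL^2}^2.
\]
The claim now follows from \eqref{eq:wbounds} and Lemma~\ref{lem:z}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}\ref{it:stress}]
For $j\ge1$ take $\la=j$. By \eqref{eq:wbounds} and Lemmas~\ref{lem:z} and~\ref{lem:S}, we can choose $\mu$ so large that the corresponding $w_j$, $z_j$, $S_j$ satisfy
\begin{gather*}
\|w_j\|_{L^\infty_tL^{2-1/j}}+\Big|\|w_j\|_{L^2(Q)}-\|a\|_{L^2(Q)}\Big|\le\frac1j,\\
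\|w_j\|_{L^1_tL^2}+\|z_j\|_{L^\infty_tL^2}+\|S_j-a^2\xi\otimes\xi\|_{L^1(Q)}\le C_a\,j^{-1/6}.
\end{gather*}
Since $z_j\to0$ in $L^\infty_tL^2$, it also tends to $0$ in $L^2(Q)$, in $L^1_tL^2$, and in $L^\infty_tL^q$ for $q<2$. Thus $(w_j+z_j,S_j)$ is a concentrating sequence with the required properties.
\end{proof}

\begin{remark}
The exponent $4/3$ in the definition of $g$ is the only choice that has to be balanced. If $g$ occupies a fraction $1/\kappa$ of its period, the bounds above become $(\la/\kappa)^{1/2}$ for the linear error and $\kappa\la^{-3/2}$ for the corrector. Any $\kappa$ with $\la\ll\kappa\ll\la^{3/2}$ works, and $\kappa=\la^{4/3}$ makes the two bounds equal.
\end{remark}

\end{document}
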